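\documentclass[reqno,centertags,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\eps}{\varepsilon}
\def\Im{{\rm Im}\,}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title{A Short Proof of Dynamical Upper Bounds from Eigenvalue Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We give a short proof of the theorems of Breuer, Last and Strauss that bound wave packet spreading for discrete one-dimensional Schr\"odinger operators by the clustering of finite volume eigenvalues. The proof needs neither their threshold on the clustering strength nor their self-similarity hypotheses. As an illustration, we recover the Damanik--Tcheremchantsev bound for the Fibonacci Hamiltonian.
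\end{abstract}

\section{Introduction}

Let $V$ be a bounded real sequence on $\bbN=\{1,2,\ldots\}$, and let $H$ act on $\ell^2(\bbN)$ by
\[
(H\psi)_n=\psi_{n+1}+\psi_{n-1}+V_n\psi_n,\qquad \psi_0=0 .
\]
Write $\chi_q$ for the projection onto the sites $n>q$. For a unit vector $\psi$, the time averaged probability of being found beyond $q$ is
\[
P_\psi(q,T)=\frac2T\int_0^\infty \|\chi_q e^{-itH}\psi\|^2e^{-2t/T}\,dt\le 1 .
\]
This paper concerns upper bounds on $P(q,T)\equiv P_{\delta_1}(q,T)$.

Continuity of spectral measures gives lower bounds on $P$ (see \cite{Gu,L96}), but upper bounds require other information. Killip, Kiselev and Last \cite{KKL} confined a portion of the wave packet using the behavior of solutions. Damanik and Tcheremchantsev \cite{DT,DT2} confined all of it using the growth of transfer matrices at complex energies. Breuer, Last and Strauss \cite{BLS} then showed that finite volume eigenvalues alone suffice, provided that they form clusters. Their main theorem treats clusters with a self-similar structure and is proved by a multiscale analysis. Our purpose is to derive that theorem, and the other two general theorems of \cite{BLS}, from one inequality with a short proof.

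We first fix notation. For $q\ge2$ and $k\in[0,\pi]$, let $H^q(k)$ be the restriction of $H$ to $\{1,\ldots,q\}$ with $e^{-ik}$ added to the $(1,q)$ entry and $e^{ik}$ added to the $(q,1)$ entry. Denote its eigenvalues by $E_{q,1}(k)\le\cdots\le E_{q,q}(k)$, and put
\[
z_j=E_{q,j}(\pi/2),\qquad b_q=\max_{1\le j\le q}|E_{q,j}(\pi)-E_{q,j}(0)| .
\]
The $z_j$ are distinct, and $b_q$ is the largest Thouless width. Since $\|H^q(\pi)-H^q(0)\|=2$ and $\|H^q(k)\|\le 2+\|V\|_\infty$, we have
\begin{equation}\label{trivial}
b_q\le2,\qquad z_q-z_1\le L\equiv4+2\|V\|_\infty .
\end{equation}

\begin{definition}
The \emph{cluster size at scale $\eps>0$} is
\[
N_q(\eps)=\min_{1\le j\le q}\#\{k \mid |z_k-z_j|\le\eps\}.
\]
\end{definition}

\begin{theorem}\label{main}
Let $q\ge2$, $T>0$ and $n=\max\{N_q(1/T)-2,\,0\}$. Then
\begin{equation}\label{main-bound}
P(q,T)\le\tfrac14\,T^2(1+T^2)^2\,b_q^2\left(\tfrac45\right)^{n}.
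\end{equation}
If $n\ge1$, one of the $n$ factors $\frac45$ may be replaced by $L^2T^2$.
\end{theorem}

The last assertion serves only to cover times $T<1$ in Corollary~\ref{single} below. Discarding the clustering altogether gives \cite[Theorem~1.2]{BLS}, with the prefactor $4e^2(\sqrt5+1)^{-2}(1+2\|V\|_\infty)^2$ reduced to $1$.

\begin{corollary}\label{thouless}
For $q\ge2$ and $T\ge1$, $P(q,T)\le T^6b_q^2$.
\end{corollary}

\begin{remark*}
The condition $T\ge1$ is not stated in \cite[Theorem~1.2]{BLS}, but the proof there uses it. Some such condition is necessary, because $P(2,T)\sim\frac38T^4$ as $T\to0$.
\end{remark*}

In \cite{BLS}, the set $\{z_j\}$ is called \emph{$(\eps,\xi)$-clustered} if it is covered by disjoint closed intervals of length at most $\eps$, each containing at least $q^\xi$ of its points. This implies $N_q(\eps)\ge q^\xi$, which is all that we shall use.

\begin{corollary}\label{single}
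Let $0<\alpha<1$ and $0<\xi\le1$. There is $q_0=q_0(\alpha,\xi)$ such that, if $q\ge q_0$ and $N_q(q^{-1/\alpha})\ge q^\xi$, then
\[
P(q,T)\le4e^2(1+2\|V\|_\infty)^2\,T^4\,b_q^2\,e^{-q^\xi/5},\qquad 0<T\le q^{1/\alpha}.
\]
\end{corollary}

This contains \cite[Theorem~1.5]{BLS}, which requires $\xi>2/3$ and gives the decay $e^{-Cq^\delta}$ for some $\delta>0$. The main theorem of \cite{BLS} is contained in the next statement.

\begin{corollary}\label{multi}
Let $\delta>0$. Suppose that the integers $q_\ell\ge2$ and the numbers $\alpha_\ell,\xi_\ell\ge\delta$ satisfy
\begin{equation}\label{hyp}
N_{q_\ell}\bigl(q_\ell^{-1/\alpha_\ell}\bigr)\ge q_\ell^{\xi_\ell}\qquad\text{for all }\ell .
\end{equation}
Then for every $m>0$ there is $C_m$, depending only on $m$ and $\delta$, such that
\[
P(q_\ell,T)\le C_mq_\ell^{-m}\qquad\text{for all $\ell$ and all }0<T\le q_\ell^{1/\alpha_\ell}.
\]
\end{corollary}

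Indeed, \cite[Theorem~1.9]{BLS} has the same conclusion, and the assumptions of Corollary~\ref{multi} are part of its ``uniform clustering'' hypothesis \cite[Definition~1.7]{BLS}. Its remaining hypotheses can thus be dropped. These include a lower bound on the lengths of the covering intervals, an upper bound on the number of eigenvalues in each, a nested family of covers that ``scales nicely'', and an inequality relating the various exponents.

The speed of the front of the wave packet is measured by the exponents (see \cite{GKT})
\[
\alpha_u^+=\sup\Bigl\{\alpha>0\Bigm|\limsup_{T\to\infty}\frac{\log P(T^\alpha,T)}{\log T}>-\infty\Bigr\}
\]
and $\alpha_u^-$, which is defined in the same way with $\liminf$. The following includes \cite[Corollaries~1.6 and~1.10]{BLS}.

\begin{corollary}\label{exponents}
In the setting of Corollary~\ref{multi}, let $q_\ell$ increase to infinity. Then $\alpha_u^-\le\liminf\alpha_\ell$. If also $\log q_{\ell+1}/\log q_\ell\to1$, then $\alpha_u^+\le\limsup\alpha_\ell$.
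\end{corollary}

Let us say what is borrowed and what is different. Two ideas come from \cite{BLS}. One is to reduce the problem to a lower bound on $|\calD(E+i\eps)|$, where $\calD(z)=\prod_j(z-z_j)$ and $\eps=1/T$. The other is that each zero close to $E$ improves that bound by a fixed factor. The hard part of \cite{BLS} concerns energies $E$ far from all the zeros. They are responsible both for the threshold $2/3$ and for the multiscale analysis.

Our observation is that such energies need not be considered. Only the \emph{minimum} of $|\calD(E+i\eps)|$ over $E$ matters, and the second derivative test places the minimizer within $\eps$ of a zero. This is a relative of Jensen's classical theorem on the critical points of real polynomials (see \cite{RS}). We also shorten the reduction itself: the orthogonal polynomial identity $p_q(H)\delta_1=\delta_{q+1}$ replaces the comparison with a periodic operator made in \cite{BLS}. The only outside results used for Theorem~\ref{main} and its corollaries are Plancherel's theorem and the elementary description of Floquet bands.

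Section~2 reduces the dynamics to $\calD$, and Section~3 proves Theorem~\ref{main}. The corollaries are deduced in Section~4. Section~5, on which nothing else depends, treats the Fibonacci Hamiltonian.

\section{Preliminary Estimates}

Fix $q\ge2$. Let $d_{m,n}$ be the monic characteristic polynomial of the restriction of $H$ to $\{m,\ldots,n\}$, with $d_{m,m-1}=1$. Expanding in the corner entries gives
\begin{equation}\label{disc}
\det\bigl(z-H^q(k)\bigr)=\calD(z)-2\cos k,\qquad \calD=d_{1,q}-d_{2,q-1}.
\end{equation}
Thus $\calD(z)=\prod_j(z-z_j)$, and $|\calD|=2$ at $E_{q,j}(0)$ and at $E_{q,j}(\pi)$. The closed interval $B_j$ between these two points is the $j$th \emph{band}. We use the standard fact \cite[Chapter~7]{Te} that the zeros of $\calD$ are simple and that $z_j$ is the only one in $B_j$.

\begin{lemma}\label{dynamics}
For every $T>0$,
\[
P(q,T)\le(1+T^2)^2\sup_{E\in\bbR}|\calD(E+i/T)|^{-2}.
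\]
\end{lemma}

\begin{proof}
Put $p_n=d_{1,n}$, $p_{-1}=0$ and $z=E+i/T$. The recursions $p_n(x)=(x-V_n)p_{n-1}(x)-p_{n-2}(x)$ and $\delta_{n+1}=(H-V_n)\delta_n-\delta_{n-1}$ (with $\delta_0=0$) show that $p_n(H)\delta_1=\delta_{n+1}$. Now $(p_q(x)-p_q(z))/(x-z)$ is a polynomial in $x$ of degree $q-1$, so the vector $(H-z)^{-1}(p_q(H)-p_q(z))\delta_1$ is supported in $\{1,\ldots,q\}$. That is,
\[
\chi_q(H-z)^{-1}\delta_{q+1}=p_q(z)\,\chi_q(H-z)^{-1}\delta_1 .
\]
Since $(H-z)^{-1}=i\int_0^\infty e^{-it(H-z)}dt$, Plancherel's theorem gives, as in \cite[Lemma~3.2]{KKL},
\[
P_\psi(q,T)=\frac1{\pi T}\int_\bbR\|\chi_q(H-z)^{-1}\psi\|^2\,dE .
\]
Applying this to $\psi=\delta_1$ and to $\psi=\delta_{q+1}$, we obtain
\[
P(q,T)\le P_{\delta_{q+1}}(q,T)\,\sup_E|p_q(z)|^{-2}\le\sup_E|p_q(z)|^{-2}.
\]
Finally, by \eqref{disc},
\[
\frac{\calD(z)}{p_q(z)}=1-\frac{d_{2,q}(z)}{d_{1,q}(z)}\cdot\frac{d_{2,q-1}(z)}{d_{2,q}(z)} .
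\]
By Cramer's rule, each fraction on the right is a diagonal entry of $(z-J)^{-1}$ for a Hermitian matrix $J$, so its modulus is at most $T$. Hence $|\calD(z)|\le(1+T^2)|p_q(z)|$.
\end{proof}

We shall twice use the following classical remark. If a polynomial $R$ has only real zeros and none of them lies in $[a,b]$, then $\log|R|$ is concave on $[a,b]$, since each $\log|x-r|$ is. Therefore
\begin{equation}\label{concave}
|R(x)|\ge\min\{|R(a)|,|R(b)|\},\qquad a\le x\le b .
\end{equation}

\begin{lemma}\label{slope}
For every $j$, $|\calD'(z_j)|\ge2/b_q$.
\end{lemma}

\begin{proof}
The polynomial $R(x)=\calD(x)/(x-z_j)$ has no zero in $B_j$, and $|R|\ge2/b_q$ at both ends of $B_j$. Apply \eqref{concave} at $x=z_j$, where $R(z_j)=\calD'(z_j)$.
\end{proof}

\begin{remark*}
A finer argument of Last \cite[Lemma~1]{L94}, used in \cite[Lemma~2.2]{BLS}, gives $\sqrt5+1$ in place of $2$. We do not need it.
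\end{remark*}

\section{Proof of Theorem \ref{main}}

The remaining step concerns arbitrary polynomials with real zeros.

\begin{lemma}\label{key}
Let $Q(x)=\prod_{k=1}^q(x-z_k)$ with $q\ge2$ and $z_1<\cdots<z_q$, and let $A=\min_k|Q'(z_k)|$. Let $\eps>0$, suppose that every interval $[z_k-\eps,z_k+\eps]$ contains at least $N$ zeros of $Q$, and put $n=\max\{N-2,0\}$. Then
\[
\min_{x\in\bbR}|Q(x+i\eps)|^2\ge\eps^2A^2\left(\tfrac54\right)^{n}.
\]
If $n\ge1$, one of the $n$ factors $\frac54$ may be replaced by $\eps^2/(z_q-z_1)^2$.
\end{lemma}

\begin{proof}
The function
\[
f(x)=\log|Q(x+i\eps)|^2=\sum_k\log\bigl((x-z_k)^2+\eps^2\bigr)
\]
decreases for $x<z_1$ and increases for $x>z_q$. So it attains its minimum over $\bbR$ at a point $E$ of some interval $[z_j,z_{j+1}]$. At this point
\[
0\le f''(E)=2\sum_k\frac{\eps^2-(E-z_k)^2}{\bigl((E-z_k)^2+\eps^2\bigr)^2}.
\]
Hence some zero lies within $\eps$ of $E$, and so at least $N$ zeros lie within $2\eps$ of $E$.

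Put $w=E+i\eps$ and $g=z_{j+1}-z_j$, and write $Q(x)=(x-z_j)(x-z_{j+1})R(x)$. At both $z_j$ and $z_{j+1}$ we have $|R|=|Q'|/g\ge A/g$, so $|R(E)|\ge A/g$ by \eqref{concave}. Also,
\[
|w-z_j|\,|w-z_{j+1}|\ge\bigl|\Im\bigl[(w-z_j)(\bar w-z_{j+1})\bigr]\bigr|=\eps g .
\]
Consequently,
\[
|Q(w)|^2\ge\eps^2g^2\,|R(E)|^2\,\frac{|R(w)|^2}{|R(E)|^2}
\ge\eps^2A^2\prod_{k\ne j,j+1}\Bigl(1+\frac{\eps^2}{(E-z_k)^2}\Bigr).
\]
All factors of the product exceed $1$, and at least $n$ of them are at least $5/4$. All of them also exceed $\eps^2/(z_q-z_1)^2$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma~\ref{key} with $Q=\calD$, $\eps=1/T$ and $N=N_q(1/T)$. Here $A\ge2/b_q$ by Lemma~\ref{slope}, and $z_q-z_1\le L$ by \eqref{trivial}. Insert the result into Lemma~\ref{dynamics}.
\end{proof}

\section{Proof of Corollaries \ref{thouless}--\ref{exponents}}

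\begin{proof}[Proof of Corollary \ref{thouless}]
In \eqref{main-bound}, use $n\ge0$ and $(1+T^2)^2\le4T^4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{single}]
Since $N_q$ is nondecreasing, $N_q(1/T)\ge q^\xi$, and this is at least $3$ for large $q$. Moreover, $(1+T^2)^2\le4q^{4/\alpha}$ and $L\le4(1+2\|V\|_\infty)$. The last assertion of Theorem~\ref{main} therefore gives
\[
P(q,T)\le16(1+2\|V\|_\infty)^2\,T^4\,b_q^2\;q^{4/\alpha}\left(\tfrac45\right)^{q^\xi-3}.
\]
Now $16<4e^2$. Since $\log\frac54>\frac15$, we also have $q^{4/\alpha}(\frac45)^{q^\xi-3}\le e^{-q^\xi/5}$ once $q$ is large enough in terms of $\alpha$ and $\xi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{multi}]
Let $q=q_\ell$ and $T\le q^{1/\alpha_\ell}$. Then $T\le q^{1/\delta}$ and $N_q(1/T)\ge q^\delta$. By \eqref{main-bound} and $b_q\le2$,
\[
P(q,T)\le4q^{6/\delta}\left(\tfrac45\right)^{q^\delta-2}.
\]
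So we may take $C_m=\sup_{q\ge2}4q^{m+6/\delta}(\frac45)^{q^\delta-2}$, which is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exponents}]
Let $\alpha>\liminf\alpha_\ell$ and $T_\ell=q_\ell^{1/\alpha}$. For the infinitely many $\ell$ with $\alpha_\ell<\alpha$, Corollary~\ref{multi} gives $P(T_\ell^\alpha,T_\ell)\le C_mT_\ell^{-m\alpha}$ for every $m$. This proves the bound on $\alpha_u^-$.

Now let $\alpha>\limsup\alpha_\ell$. For large $T$, choose $\ell$ with $q_\ell\le T^\alpha<q_{\ell+1}$. Since $\log q_{\ell+1}/\log q_\ell\to1$, we eventually have $T<q_{\ell+1}^{1/\alpha}\le q_\ell^{1/\alpha_\ell}$ and $q_\ell\ge T^{\alpha/2}$. Hence $P(T^\alpha,T)\le P(q_\ell,T)\le C_mT^{-m\alpha/2}$ for every $m$, which proves the bound on $\alpha_u^+$.
\end{proof}

\section{The Fibonacci Hamiltonian Revisited}

Let $\eta=\frac{\sqrt5+1}2$, let $\lambda>8$, and let $V_n=\lambda$ if the fractional part of $n/\eta$ lies in $[1-1/\eta,1)$ and $V_n=0$ otherwise. Put
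\[
\zeta=\tfrac12\Bigl(\lambda-4+\sqrt{(\lambda-4)^2-12}\Bigr).
\]
The following bound is due to Damanik and Tcheremchantsev \cite{DT}; see \cite{DGY} for the exact transport exponents of the whole line model. The bound obtained from clustering in \cite[Theorem~5.1]{BLS} is larger by a factor that tends to $2$ as $\lambda\to\infty$. We show that this loss disappears when Corollary~\ref{exponents} is used.

\begin{proposition}
For this potential, $\alpha_u^+\le2\log\eta/\log\zeta$.
\end{proposition}

Let $F_0=F_1=1$ and $F_{k+1}=F_k+F_{k-1}$. By a band of \emph{level} $k$ we mean one of the bands $B_j$ for $q=F_k$. We quote two facts from \cite[Section~5]{KKL} (see also \cite{DEGT}), valid for $k\ge3$.
\begin{enumerate}
\item[(a)] The bands of level $k$ are disjoint. Each lies either in a band of level $k-1$ (type A) or in a band of level $k-2$ (type B). A type A band contains a type B band of level $k+2$. A type B band contains a band of level $k+1$ and two type B bands of level $k+2$.
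\item[(b)] Each band of level $k$ has length at most $C\zeta^{-k/2}$, where $C$ depends only on $\lambda$.
\end{enumerate}

\begin{proof}
By (a) and induction, a type B band of level $k$ contains at least $2^{\lfloor r/2\rfloor}$ bands of level $k+r$. So for $r\ge2$, every band of level $k$ contains at least $2^{\lfloor r/2\rfloor-1}$ of them.

Fix $0<t<1$, let $\ell$ be large, and put $k=\lfloor t\ell\rfloor$. By (a), each band of level $\ell$ lies in a band of level $k$ or $k+1$. The latter contains at least $2^{(\ell-k)/2-2}$ bands of level $\ell$, and each of these holds one of the $z_j$ for $q=F_\ell$. Using (b) and $F_\ell\le\eta^\ell$, we get for large $\ell$
\[
N_{F_\ell}\bigl(C\zeta^{-k/2}\bigr)\ge2^{(1-t)\ell/2-2}\ge F_\ell^{(1-t)/2}.
\]
This is \eqref{hyp} with $q_\ell=F_\ell$, $\xi_\ell=(1-t)/2$ and $\alpha_\ell\to2\log\eta/(t\log\zeta)$. Apply Corollary~\ref{exponents} and let $t\to1$.
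\end{proof}

\begin{remark*}
The same bound holds for the operator $H_\bbZ$ on $\ell^2(\bbZ)$ with initial state $\delta_0$, by the reduction of \cite[Proposition~1.11]{BLS}. In detail, let $z=E+i/T$, $u=(H_\bbZ-z)^{-1}\delta_0$ and $v=(H-z)^{-1}\delta_1$. Since $V_{-n-1}=V_n$ for $n\ge1$, we have $u_n=-u_0v_n$ and $u_{-n-1}=-u_{-1}v_n$ for $n\ge1$. As $|u_0|,|u_{-1}|\le T$, Plancherel's theorem bounds the averaged probability of $|n|>q+1$ by $2T^2P(q,T)$.
\end{remark*}

\end{document}
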